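\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{d-1}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\def\pa{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[Front location and pulsating fronts]{Front location and pulsating fronts in range expansion by growth and congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlocal free boundary problem proposed by Berestycki and Mellet for a population that disperses only from its saturated areas. They showed that compactly supported solutions spread at the minimal wave speed $c^*$ when the growth rate satisfies $g\le g(1)$. Under the same assumptions, we prove that the free boundary in the direction $\nu$ lies at distance $c^*t-\kappa\log t-s_\infty(\nu)+O(t^{-1/2})$, with an explicit constant $\kappa$ and a Lipschitz function $s_\infty$. The density converges uniformly to the minimal wave at the same rate. We then show that the condition on $g$ cannot be dropped, or even relaxed to $g\le\Gamma g(1)$ with $\Gamma>1$. In particular, for logistic growth with a carrying capacity close to the saturation level, there are compactly supported solutions on the line that pulsate and spread strictly faster than $c^*$.
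\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The speed of a biological invasion locates its front only up to an error $o(t)$, and it gives no information on the profile. For reaction-diffusion equations, a much finer picture is available: the solution approaches a traveling wave, which lags behind the linear motion by a logarithmic term and by a bounded shift that depends on the direction.

Colonies of immotile cells expand through a different mechanism, in which dividing cells run out of room and push their neighbors. Berestycki and Mellet \cite{BM} describe the density $u(t,x)\in[0,1]$ of such a colony by the equation
\begin{equation}\label{star}\tag{$\star$}
\pa_t u=\Big[g(u)\big(1-K*\one_{\{u=1\}}\big)+g(1)\,K*\one_{\{u=1\}}\Big]\one_{\{u<1\}},\qquad t>0,\ x\in\R^d,
\end{equation}
where $g$ is a growth rate and $K$ is a dispersal kernel. Their main theorem states that compactly supported solutions spread at the minimal speed $c^*$ of the traveling waves, provided that $g(u)\le g(1)$ on $[0,1]$. They leave open the stability of the wave profile and the existence of a Bramson-type shift. They also show that the comparison principle fails without the condition on $g$, which raises the question of whether the spreading theorem survives.

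In this paper, we first determine the shift and prove convergence to the minimal wave, with a rate, for all the data covered by their theorem. We then show that the theorem becomes false when the condition on $g$ is removed. Both results come from a closed equation for the time $T(x)$ at which the point $x$ saturates. This equation also yields uniqueness without the condition on $g$, and the asymptotic shape of the colony for kernels without symmetry.

\medskip
{\bf Organization of the paper:} The results are stated in Section~\ref{sec:results} and compared with earlier work in Section~\ref{sec:review}. The equation for the saturation time is studied in Section~\ref{sec:T}. We locate the front in Section~\ref{sec:front} and construct the pulsating fronts in Section~\ref{sec:puls}. Section~\ref{sec:concl} lists the questions that remain open.

\section{Main results}\label{sec:results}

\subsection{Assumptions and definitions}
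We use the assumptions of \cite{BM}. The kernel always satisfies
\begin{equation}\label{K1}
K\ge0,\qquad \int_{\R^d}K=1,\qquad K\in BV(\R^d),
\end{equation}
and in most of the paper
\begin{equation}\label{K2}
K \text{ is bounded and radial},\qquad \supp K=\overline{B_\ell}.
\end{equation}
The growth rate always satisfies, for some $r,L>0$,
\begin{equation}\label{g1}
g(0)=0,\qquad g(u)\ge ru,\qquad g\text{ is $L$-Lipschitz on }[0,1].
\end{equation}
The additional condition discussed above is
\begin{equation}\label{g2}
g(u)\le g(1)\qquad\text{for all }u\in[0,1].
\end{equation}
We write $F(u,m)=(1-m)g(u)+mg(1)$ and $S(t)=\{u(t,\cdot)=1\}$.

A solution of \eqref{star} takes values in $[0,1]$ and is measurable in $x$. For every $x$, it is Lipschitz in $t$ and satisfies the equation for a.e.\ $t$. We quote two facts that hold under \eqref{K1} and \eqref{g1}. A Lipschitz initial datum generates a solution \cite[Theorem 2.2]{BM}. Any solution with such a datum is Lipschitz on $[0,t_1]\times\R^d$ for every $t_1$ \cite[Lemma 5.1]{BM}. We call a datum \emph{admissible} if it is Lipschitz, compactly supported, $[0,1]$-valued and not identically zero.

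Let $h(s)=\int_{\{z_1>s\}}K(z)\,dz$. The minimal speed $c^*$ is the only $c>0$ for which the problem
\begin{equation}\label{wave}
-c\phi'=F(\phi,h)\ \text{ in }(0,\ell),\qquad \phi(0)=1,\quad\phi(\ell)=0
\end{equation}
has a solution \cite[Section 6]{BM}. Its existence and uniqueness do not require \eqref{g2}; see Section~\ref{sec:planar}. The minimal wave $\phi_*$ is this solution, extended by $1$ for $s<0$ and by $0$ for $s>\ell$.

\subsection{Statement of the results}
Our starting point is \cite[Theorem 2.10]{BM}: under \eqref{K1}--\eqref{g2}, the solution with an admissible datum satisfies
\begin{equation}\label{BMthm}
\lim_{t\to\infty}\sup_{|x|\ge ct}u(t,x)=0\ \text{ if }c>c^*,\qquad
B_{ct}\subset S(t)\text{ for large $t$ if }c<c^*.
\end{equation}

\medskip\noindent{\bf Front location and convergence to the wave.}
For $s\in[0,\ell]$, set
\[
w_*(s)=\Big(1-\frac{g(\phi_*(s))}{g(1)}\Big)\exp\Big(\frac1{c^*}\int_0^s(1-h)\,g'(\phi_*)\,d\sigma\Big),
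\]
and let $w_*(s)=0$ for $s<0$. Writing $z=(z_1,z')$, we define
\begin{equation}\label{kappa}
\pi(dz)=K(z)w_*(z_1)\,dz,\qquad \kappa=\frac{\int|z'|^2\,d\pi}{2\int z_1\,d\pi}.
\end{equation}
We will see that $\pi$ is a probability measure. Thus $\kappa>0$ if $d\ge2$, while $\kappa=0$ if $d=1$.

\begin{theorem}\label{thm:front}
Assume \eqref{K1}--\eqref{g2}, and let $u$ solve \eqref{star} with an admissible datum. There are a Lipschitz function $s_\infty:\Sph\to\R$ and a constant $C$ such that, with
\[
X(t,\nu)=c^*t-\kappa\log t-s_\infty(\nu),
\]
we have, for all large $t$, all $\rho\ge0$ and all $\nu\in\Sph$,
\[
\big|u(t,\rho\nu)-\phi_*\big(\rho-X(t,\nu)\big)\big|\le Ct^{-1/2}.
\]
Moreover, $\rho\nu\in S(t)$ if $\rho\le X(t,\nu)-Ct^{-1/2}$, and $\rho\nu\notin S(t)$ if $\rho\ge X(t,\nu)+Ct^{-1/2}$. When $d=1$, the error $t^{-1/2}$ can be replaced by $e^{-\gamma t}$ for some $\gamma>0$.
\end{theorem}

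The logarithmic lag is therefore entirely due to curvature. The function $s_\infty$ is not constant in general, since translating the datum by $x_0$ adds $-x_0\cdot\nu$ to it. The theorem is proved in Section~\ref{sec:front}.

\medskip\noindent{\bf The condition on the growth rate.}
Without \eqref{g2} there is no comparison principle, but the Cauchy problem still has only one solution.

\begin{proposition}\label{prop:uniq}
Under \eqref{K1} and \eqref{g1}, two solutions of \eqref{star} with the same initial datum coincide.
\end{proposition}

One would then like \eqref{BMthm} to hold for every $g$ satisfying \eqref{g1}. This is false. For $\Gamma\in(1,\infty]$ and small $\eta>0$, consider
\begin{equation}\label{geta}
g(u)=\min\{g_0(u),\Gamma\eta\},\qquad g_0(u)=u\big(1-(1-\eta)u\big).
\end{equation}
This function satisfies \eqref{g1}, and $g(1)=\eta$. For finite $\Gamma$, we have $\max g=\Gamma g(1)$. For $\Gamma=\infty$, it is the logistic rate $u(1-u/M)$ with $M=1/(1-\eta)$, one of the model cases of \cite{BM}.

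\begin{theorem}\label{thm:puls}
Let $d=1$, $K=\frac12\one_{[-1,1]}$ and $\Gamma\in(1,\infty]$, and let $g$ be given by \eqref{geta}. For every sufficiently small $\eta>0$, there are a speed $c>c^*$, an admissible datum and a constant $C$ such that the solution of \eqref{star} satisfies, for all large $t$,
\[
[-ct+C,\,ct-C]\subset S(t)\subset\supp u(t,\cdot)\subset[-ct-C,\,ct+C].
\]
It has the form $u(t,x)=U(t,|x|)$, where $U$ is a pulsating front: $U(t+\tau,x+c\tau)=U(t,x)$ for some $\tau>0$.
\end{theorem}

Hence the constant $1$ in the condition $\max g/g(1)\le1$ is optimal, both in \eqref{BMthm} and in Theorem~\ref{thm:front}. The proof is given in Section~\ref{sec:puls}.

\medskip\noindent{\bf Kernels without symmetry.}
By contrast, the symmetry of $K$ is not needed at the level of \eqref{BMthm}. Assume only that
\begin{equation}\label{K3}
B_{\ell'}\subset\supp K\subset\overline{B_\ell}\qquad\text{for some }\ell'>0.
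\end{equation}
Define $c^*(\nu)$ by \eqref{wave}, with $h$ replaced by $h_\nu(s)=\int_{\{z\cdot\nu>s\}}K$, and set
\[
\mathcal W=\{x\,;\ x\cdot\nu\le c^*(\nu)\text{ for all }\nu\in\Sph\}.
\]

\begin{proposition}\label{prop:wulff}
Assume \eqref{K1} and \eqref{g1}, \eqref{g2}, \eqref{K3}. For an admissible datum and $\eps\in(0,1)$, we have, for all large $t$,
\[
(1-\eps)t\,\mathcal W\subset S(t)\subset\supp u(t,\cdot)\subset(1+\eps)t\,\mathcal W .
\]
\end{proposition}

Propositions~\ref{prop:uniq} and~\ref{prop:wulff} are proved in Section~\ref{sec:two}.

\section{A brief review of previous results}\label{sec:review}

\subsection{Reaction-diffusion equations}
For the Fisher-KPP equation, the logarithmic delay is due to Bramson \cite{Br} on the line and to G\"artner \cite{Ga} in higher dimensions. Roquejoffre, Rossi and Roussier-Michon \cite{RRR} obtained convergence to the wave with a Lipschitz angular shift, and Theorem~\ref{thm:front} is modeled on their statement. For bistable equations, the delay comes from curvature alone; see Uchiyama \cite{Uc}, Yagisita \cite{Ya} and Roussier \cite{Ro}.

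\subsection{Free boundary problems}
Du, Quir\'os and Zhou \cite{DQZ} computed the logarithmic correction for the porous medium equation with logistic reaction. Du and Ni \cite{DN} found a lag of order $\log t$ for radial solutions of a free boundary problem with nonlocal diffusion. None of these results applies to \eqref{star}. For that equation, \eqref{BMthm} and the bound $\supp u(t,\cdot)\subset B_{c^*t+C}$ of \cite[Corollary 2.8]{BM} are, to our knowledge, the most precise results available.

\subsection{Threshold models}
Shapes such as $\mathcal W$ are classical for monotone growth dynamics, see Weinberger \cite{We} and Gravner and Griffeath \cite{GG}. Proposition~\ref{prop:wulff} adapts their approach. For networks of neurons that fire only once, Golomb and Ermentrout \cite{GE} work with the firing time as the unknown and find that a large delay turns continuous pulses into lurching ones. Theorem~\ref{thm:puls} describes a similar phenomenon.

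\subsection{Comparison with our approach}
We borrow several ideas. Dilating time to produce strict supersolutions comes from \cite{BM}. Combining barriers with compactness goes back to Fife and McLeod \cite{FM}, and the regularization of an angular shift appears in \cite{RRR}. The rescaling in Section~\ref{sec:hopf} is the usual one in Hopf bifurcation \cite{CR}. The points specific to \eqref{star} are the linearization of the saturation time for a merely Lipschitz $g$, and the limit problem behind Theorem~\ref{thm:puls}.

\section{The saturation time}\label{sec:T}

In this section we assume \eqref{K1}, \eqref{g1} and \eqref{K3}. Note that $0\le F\le L$ and $F(u,m)\ge\max\{ru,g(1)m\}$ for $u,m\in[0,1]$.

\subsection{A functional}
Extend $g$ by $g(1)$ on $[1,\infty)$. Fix a Borel representative of $g'$ that is bounded by $L$ and vanishes on $[1,\infty)$. If $v_i'=F(v_i,m_i)$ for $i=0,1$, then
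\begin{equation}\label{diff}
(v_1-v_0)'=a\,(v_1-v_0)+\big(g(1)-g(v_0)\big)(m_1-m_0),
\end{equation}
where $a=(1-m_1)\int_0^1g'\big(v_0+s(v_1-v_0)\big)\,ds$ satisfies $|a|\le L$.

Given a bounded measurable function $\theta$ on $\overline{B_\ell}$, define the \emph{input}
\[
m_\theta(t)=\int K(z)\one_{\{\theta(z)\le t\}}\,dz .
\]
Let $v_\theta$ be the solution of $v'=F(v,m_\theta)$ that vanishes for $t\le\inf\theta$. It is nondecreasing, and $v_\theta'=g(1)$ as soon as $v_\theta\ge1$ or $t\ge\sup\theta$. Hence it equals $1$ at exactly one time, which we denote by $\T[\theta]$.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item[(i)] We have $\T[\theta+\tau]=\T[\theta]+\tau$ for $\tau\in\R$, and $\T[\lambda\theta]<\lambda\T[\theta]$ for $\lambda>1$.
\item[(ii)] Let $m_i=m_{\theta_i}$, $v_i=v_{\theta_i}$ and $w(t)=\big(1-\frac{g(v_0(t))}{g(1)}\big)\exp\int_t^\infty a$. Then
\begin{equation}\label{rep}
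\T[\theta_1]-\T[\theta_0]=\int_\R w\,(m_0-m_1)\,dt=\int K(z)\int_{\theta_0(z)}^{\theta_1(z)}w(t)\,dt\,dz .
\end{equation}
In particular, $\T$ is Lipschitz on bounded subsets of $L^\infty$.
\item[(iii)] Assume \eqref{g2}. If $m_0\ge m_1$ on $(-\infty,t_0)$, then $v_0\ge v_1$ on $(-\infty,t_0]$. In particular, $\T$ is nondecreasing and $|\T[\theta_1]-\T[\theta_0]|\le\|\theta_1-\theta_0\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity is clear. The function $\tilde v(t)=v_{\lambda\theta}(\lambda t)$ solves $\tilde v'=\lambda F(\tilde v,m_\theta)$. Thus
\[
(\tilde v-v_\theta)'\ge\tilde a\,(\tilde v-v_\theta)+(\lambda-1)g(1)m_\theta
\]
with $\tilde a$ bounded. Since $m_\theta$ becomes positive before time $\T[\theta]$, we get $\tilde v(\T[\theta])>1$, which proves (i).

For large $t$, we have $a(t)=0$ and $v_i(t)=1+g(1)(t-\T[\theta_i])$. Duhamel's formula in \eqref{diff} gives the first equality in \eqref{rep}, and Fubini's theorem gives the second. Finally, (iii) follows from \eqref{diff} and (i).
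\end{proof}

\subsection{Planar waves}\label{sec:planar}
For $\xi\in\R^d$, let $H(\xi)=\T[z\mapsto-\xi\cdot z]$. When $\xi=\nu/c$, the input is $h_\nu(-ct)$. The change of variable $s=-ct$ then shows that $H(\nu/c)=0$ if and only if \eqref{wave}, with $h=h_\nu$, has a solution.

The function $H$ is continuous and $H(0)=1/g(1)$. With $\underline m=\min_\nu h_\nu(\ell'/2)>0$, we have $H(\xi)\le-|\xi|\ell'/2+1/(g(1)\underline m)$. By Lemma~\ref{lem:T}(i), $H(q\nu)/q$ is strictly decreasing in $q>0$. Therefore $c^*(\nu)$ exists and is unique, and
\begin{equation}\label{slow}
\{H\ge0\}=\{q\nu\,;\ \nu\in\Sph,\ 0\le q\le1/c^*(\nu)\}
\end{equation}
is a compact neighborhood of the origin.

\subsection{Comparison principle and regularity}
The saturation time will solve
\begin{equation}\label{eqT}
T(x)=\T[T(x-\cdot)].
\end{equation}
Subsolutions and supersolutions of \eqref{eqT} are defined by the inequalities $\le$ and $\ge$, respectively.

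\begin{lemma}[Comparison principle]\label{lem:comp}
Assume \eqref{g2} and let $R>\ell$. Let $T_1,T_2$ be continuous on $\{|x|\ge R-\ell\}$, with $T_2\to+\infty$ at infinity. Suppose that $T_1$ is a subsolution and $T_2$ is a supersolution in $\{|x|>R\}$. If $T_1\le T_2$ on $\mathcal A_R=\{R-\ell\le|x|\le R\}$, then $T_1\le T_2$ on $\{|x|\ge R\}$.
\end{lemma}

\begin{proof}
Adding a constant to both functions, we may assume $T_2\ge1$. Fix $\lambda>1$. By Lemma~\ref{lem:T}(i), $T_3=\lambda T_2$ is a strict supersolution. Suppose that the closed set $\{T_1\ge T_3\}$, which does not meet $\mathcal A_R$, is nonempty. Let $x_0$ minimize $T_3$ on this set, and let $t_0=T_3(x_0)$.

We have $T_1<T_3$ on $\{T_3<t_0\}$. So the input of $T_1(x_0-\cdot)$ is at least that of $T_3(x_0-\cdot)$ before time $t_0$. Since $\T[T_3(x_0-\cdot)]<t_0$, Lemma~\ref{lem:T}(iii) gives
\[
T_1(x_0)\le\T[T_1(x_0-\cdot)]<t_0,
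\]
a contradiction. We conclude by letting $\lambda\to1$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $u$ be a solution with an admissible datum supported in $B_{R_0}$, and let $T(x)=\inf\{t\ge0\,;\,u(t,x)=1\}$. Then $T$ is finite, locally Lipschitz, and tends to $+\infty$ at infinity. For $|x|>R_0$, it satisfies \eqref{eqT}, and
\begin{equation}\label{uv}
u(t,x)=\min\{1,v_{T(x-\cdot)}(t)\}.
\end{equation}
If \eqref{K2} and \eqref{g2} hold, then $T$ is globally Lipschitz, and there is $\Lambda$ such that
\begin{equation}\label{ang}
|T(\rho\nu)-T(\rho\nu')|\le\Lambda|\nu-\nu'|\qquad\text{for all }\rho\ge0,\ \nu,\nu'\in\Sph.
\end{equation}
\end{lemma}

\begin{proof}
Since $\pa_tu\ge ru$ before saturation, every point where $u$ becomes positive saturates in finite time. If $T(x)<\infty$, then $u(T(x),y)\ge1-C|x-y|$. Hence $T(y)\le T(x)+C'|x-y|$ for $y$ near $x$, with constants depending only on an upper bound for $T(x)$. The set $\{T<\infty\}$ is thus nonempty and open, and $T$ is locally Lipschitz on it. If $T(x)<\infty$ and $|y-x|<\ell'$, then $K*\one_{S(t)}(y)>0$ for large $t$, so $T(y)<\infty$. It follows that $T$ is finite everywhere.

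Since $S(t)=\{T\le t\}$, we have $K*\one_{S(t)}(x)=m_{T(x-\cdot)}(t)$. This gives \eqref{uv} and \eqref{eqT} for $|x|>R_0$. For such $x$, the bound $F\le L$ yields $T(x)\ge1/L+\min_{|y-x|\le\ell}T(y)$. By iteration, $T\to\infty$.

Now assume \eqref{K2} and \eqref{g2}, and set $R=R_0+\ell+1$. For $|y|\le1$ and $Q\in O(d)$, the functions $T(\cdot+y)$ and $T(Q\,\cdot)$ solve \eqref{eqT} in $\{|x|>R\}$. On $\overline{B_R}$, they are at most $T+C|y|$ and $T+C\|Q-I\|$, respectively. By Lemma~\ref{lem:comp}, these bounds hold everywhere. To get \eqref{ang}, choose $Q$ with $Q\nu=\nu'$ and $\|Q-I\|=|\nu-\nu'|$.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:uniq} and~\ref{prop:wulff}}\label{sec:two}

\begin{proof}[Proof of Proposition~\ref{prop:uniq}]
This proof does not use \eqref{K3}. Let $u_0,u_1$ be two solutions that coincide at time $t_0$. Choose $\sigma>0$ with $L^2\sigma e^{L\sigma}<g(1)$, and let $I=[t_0,t_0+\sigma]$. Let $\tau_i(x)$ be the point of $I$ closest to the saturation time of $u_i$ at $x$, and set $\Delta=\sup|\tau_1-\tau_0|$. The functions $m_i=K*\one_{\{u_i=1\}}$ satisfy $\int_I|m_1-m_0|\,dt\le\Delta$ at every point.

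Fix $x$ with, say, $\tau_0(x)<\tau_1(x)$. Then $u_i(t_0,x)<1$, and $u_0$ saturates at $x$ at time $\tau_0(x)$. Write $u_i(\cdot,x)=\min\{1,v_i\}$ on $I$, where $v_i'=F(v_i,m_i)$ and $v_0(t_0)=v_1(t_0)$. We have $v_0\ge1-L\sigma$ on $I$, so $|g(1)-g(v_0)|\le L^2\sigma$. By \eqref{diff},
\[
g(1)\big(\tau_1(x)-\tau_0(x)\big)\le(v_0-v_1)(\tau_1(x))\le L^2\sigma e^{L\sigma}\Delta .
\]
Hence $\Delta=0$, and so $u_0=u_1$ on $I$. Since $\sigma$ does not depend on $t_0$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wulff}]
Let $N(x)=\max\{\xi\cdot x\,;\,H(\xi)\ge0\}$. By \eqref{slow}, $N$ is comparable to $|x|$ and $\mathcal W=\{N\le1\}$. If $\xi$ achieves the maximum at $x$, then $N(x-z)\ge N(x)-\xi\cdot z$. Hence $N$ is a subsolution, and Lemma~\ref{lem:comp} gives $T\ge N-C$.

Let $N_\eps$ be positively $1$-homogeneous and smooth away from $0$, with $N<N_\eps\le(1+\eps)N$ on $\Sph$. The vector $\xi=\nabla N_\eps(x)$ satisfies $\xi\cdot x=N_\eps(x)>N(x)$. Thus $H(\xi)<0$, uniformly in $x\neq0$ by compactness. Since $N_\eps(x-z)=N_\eps(x)-\xi\cdot z+O(1/|x|)$, the function $N_\eps$ is a supersolution for large $|x|$. Therefore $T\le N_\eps+C_\eps$.

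This proves that $T/N\to1$ at infinity. To conclude, note that \eqref{uv} gives $u(t,x)=0$ when $|x|>R_0$ and $T>t$ on $\overline{B_\ell(x)}$.
\end{proof}

\section{Front location: Proof of Theorem~\ref{thm:front}}\label{sec:front}

We assume \eqref{K1}--\eqref{g2} and write $c=c^*$. Since $K$ is radial, $\T$ is invariant under orthogonal changes of the variable $z$. The minimal wave corresponds to $\theta_*(z)=-z_1/c$. Its input is $m_*(t)=h(-ct)$, and $v_*=v_{\theta_*}$ satisfies $\min\{1,v_*(t)\}=\phi_*(-ct)$. In particular, $\T[\theta_*]=0$.

\begin{lemma}[Linearization]\label{lem:lin}
There is $C$ such that, whenever $\|\zeta\|_\infty\le\delta\le1$,
\[
\Big|\T[\theta_*+\zeta]-\int\zeta\,d\pi\Big|\le C\delta^{3/2}.
\]
\end{lemma}

We postpone the proof to Section~\ref{sec:lin}. Taking $\zeta$ constant shows that $\pi$ is a probability measure. It is carried by $\{z_1>0\}$ and is even in $z'$. We set $\mu=\int z_1\,d\pi>0$.

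Our goal is to prove the convergence of
\[
f=T-\Psi_0,\qquad\text{where}\quad\Psi_0(x)=\frac{|x|+\kappa\log|x|}{c}.
\]
We write $f_\nu(\rho)=f(\rho\nu)$ and $\hat x=x/|x|$. By Lemma~\ref{lem:reg}, $f_\nu(\rho)$ is uniformly Lipschitz in $\rho\ge1$ and $\Lambda$-Lipschitz in $\nu$.

\subsection{Barriers}
\begin{lemma}\label{lem:bar}
There are $C$ and $R_1$ with the following property. Let $R\ge R_1$, and let $\varphi$ be $\Lambda$-Lipschitz on $\Sph$. If $f(x)\le\varphi(\hat x)$ on $\mathcal A_R$, then $f(x)\le\varphi(\hat x)+CR^{-1/2}$ for $|x|\ge R$. If $f(x)\ge\varphi(\hat x)$ on $\mathcal A_R$, then $f(x)\ge\varphi(\hat x)-CR^{-1/2}$ for $|x|\ge R$.
\end{lemma}

\begin{proof}
Mollifying at scale $R^{-1/2}$ gives a function $\varphi_R$ with
\[
|\varphi_R-\varphi|\le CR^{-1/2},\qquad|\nabla\varphi_R|\le C,\qquad|\nabla^2\varphi_R|\le CR^{1/2}.
\]
For $A\in\R$ with $A^2\le R$, let $\Psi_A(x)=\Psi_0(x)+\varphi_R(\hat x)+A|x|^{-1/2}$. Consider a point $x$ with $|x|=\rho>R$, and choose coordinates in which $x=\rho e_1$. For $|z|\le\ell$, Taylor's formula gives $\Psi_A(x-z)=\Psi_A(x)+\theta_*(z)+\zeta(z)$, where
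\[
\zeta(z)=\frac{|z'|^2/2-\kappa z_1}{c\rho}-\frac{\nabla\varphi_R(e_1)\cdot z'}{\rho}+\frac{Az_1}{2\rho^{3/2}}+O(\rho^{-3/2}).
\]
In particular, $\|\zeta\|_\infty\le C/\rho$. All constants are independent of $A$, $R$ and $\varphi$.

The first term has zero mean under $\pi$ by \eqref{kappa}, and so does the second by symmetry. Lemma~\ref{lem:lin} thus gives, for large $R$,
\[
\T[\Psi_A(x-\cdot)]-\Psi_A(x)=\big(A\mu/2+O(1)\big)\rho^{-3/2}.
\]
Fix $A>0$ large, and then $R_1\ge\max\{A^2,R_0+2\ell\}$ large. In $\{|x|>R\}$, the function $\Psi_{-A}$ is a supersolution and $\Psi_A$ is a subsolution. It remains to apply Lemma~\ref{lem:comp} to $T$ and $\Psi_{\mp A}\pm C'R^{-1/2}$, with $C'$ large.
\end{proof}

Taking $\varphi$ constant, we find that $f$ is bounded on $\{|x|\ge R_1\}$.

\subsection{Convergence of the shift}
The Lipschitz bounds on $f$ give, for $|z|\le\ell$,
\begin{equation}\label{loc}
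T(\rho\nu-z)=\Psi_0(\rho\nu)-\frac{z\cdot\nu}{c}+f_\nu(\rho-z\cdot\nu)+O(1/\rho).
\end{equation}
By \eqref{eqT} and Lemma~\ref{lem:T}, it follows that, uniformly in $\nu$,
\begin{equation}\label{oneD}
f_\nu(\rho)=\T\big[z\mapsto\theta_*(z)+f_\nu(\rho-z_1)\big]+O(1/\rho).
\end{equation}
When $d=1$, both error terms vanish.

\begin{lemma}\label{lem:conv}
As $\rho\to\infty$, $f_\nu(\rho)$ converges uniformly on $\Sph$ to a $\Lambda$-Lipschitz function $f_\infty(\nu)$.
\end{lemma}

\begin{proof}
Fix $\nu$. Let $M=\limsup_{\rho\to\infty}f_\nu(\rho)$, and choose $\rho_n\to\infty$ with $f_\nu(\rho_n)\to M$. Along a subsequence, $f_\nu(\rho_n+\cdot)$ converges locally uniformly to a continuous function $\tilde f$ with $\tilde f\le\tilde f(0)=M$. By \eqref{oneD},
\[
\tilde f(\sigma)=\T[z\mapsto\theta_*(z)+\tilde f(\sigma-z_1)]\qquad\text{for all }\sigma\in\R.
\]
Choose $b\in(0,\ell)$ such that $g(v_*(t))<g(1)$ for $t\le-b/c$. Suppose that $\tilde f(\sigma)=M$, and set $\zeta(z)=\tilde f(\sigma-z_1)-M\le0$. Formula \eqref{rep} with $\theta_0=\theta_*$ gives
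\[
\int K(z)\int_{\theta_*(z)+\zeta(z)}^{\theta_*(z)}w(t)\,dt\,dz=0 .
\]
Here $w\ge0$, and $w>0$ on $(-\infty,-b/c]$. Since $\zeta$ is continuous and $\supp K=\overline{B_\ell}$, we deduce that $\tilde f=M$ on $[\sigma-\ell,\sigma-b]$. By induction, $\tilde f=M$ on $[-j\ell,-jb]$ for every $j\ge1$. This interval has length greater than $\ell$ when $j$ is large.

Consequently, for each $\eps>0$ there are arbitrarily large $R$ such that $f_\nu\ge M-\eps$ on $[R-\ell,R]$. For such $R$, we have $f(x)\ge M-\eps-\Lambda|\hat x-\nu|$ on $\mathcal A_R$. Lemma~\ref{lem:bar} gives $\liminf f_\nu\ge M-\eps$. Thus $f_\nu(\rho)\to M$, and the convergence is uniform in $\nu$ by \eqref{ang}.
\end{proof}

\subsection{Rate of convergence}
The law of $z_1$ under $\pi$ has a bounded density $\pi_1$ supported in $[0,\ell]$. For such a density, the renewal density theorem \cite[Section XI.3]{Fe} states that $\Pi=\sum_{n\ge1}\pi_1^{*n}$ tends to $1/\mu$ at $+\infty$. The function $\Pi$ is also locally bounded.

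\begin{lemma}\label{lem:ren}
There are $A>2\ell$ and $C$ with the following property. If $y$ is continuous and $|y(\rho)-\int y(\rho-s)\pi_1(s)\,ds|\le\eps$ for $\rho\in[0,A+\ell]$, then
\[
\osc_{[A-\ell,A+\ell]}y\le\frac14\osc_{[-\ell,0]}y+C\eps .
\]
\end{lemma}

\begin{proof}
We may assume $y(0)=0$. On $[0,A+\ell]$, we have $y=y_0+y_1+\pi_1*y$, where the convolution is taken on the half-line, $|y_1|\le\eps$, and
\[
y_0(\rho)=\int_{s>\rho}y(\rho-s)\pi_1(s)\,ds .
\]
The function $y_0$ is supported in $[0,\ell]$ and bounded by $\osc_{[-\ell,0]}y$. Since $y=y_0+y_1+\Pi*(y_0+y_1)$, we find, for $|\rho-A|\le\ell$,
\[
\Big|y(\rho)-\frac1\mu\int y_0\Big|\le\ell\,\|y_0\|_\infty\sup_{s\ge A-2\ell}\Big|\Pi(s)-\frac1\mu\Big|+C_A\eps .
\]
It suffices to take $A$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Let
\[
\Omega(R)=\sup_{\nu}\ \sup_{\rho\ge R}\ \osc_{[\rho-\ell,\rho+\ell]}f_\nu .
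\]
This quantity is nonincreasing, and it tends to $0$ by Lemma~\ref{lem:conv}. We apply Lemma~\ref{lem:lin} in \eqref{oneD}, with $\zeta(z)=f_\nu(\rho-z_1)-f_\nu(\rho)$. For $\rho\ge R$ and $R$ large, this gives
\[
\Big|f_\nu(\rho)-\int f_\nu(\rho-s)\pi_1(s)\,ds\Big|\le C\big(\Omega(R)^{3/2}+1/R\big).
\]
Lemma~\ref{lem:ren} then yields $\Omega(R+A)\le\frac12\Omega(R)+C/R$ for large $R$. Hence $\Omega(R)\le C/R$.

Next, we use Lemma~\ref{lem:bar} with $\varphi(\nu)=f_\nu(R)\pm\Omega(R)$ and let $|x|\to\infty$. We obtain $|f_\nu(R)-f_\infty(\nu)|\le CR^{-1/2}$, that is,
\begin{equation}\label{Texp}
c\,T(x)=|x|+\kappa\log|x|+cf_\infty(\hat x)+O(|x|^{-1/2}).
\end{equation}
By \eqref{loc} and the bound on $\Omega$, we also have $T(x-z)=T(x)-z\cdot\hat x/c+O(1/|x|)$. Lemma~\ref{lem:T}(iii) therefore places $v_{T(x-\cdot)}(t)$ between the two values $v_*(t-T(x)\pm C/|x|)$. With \eqref{uv}, this gives
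\begin{equation}\label{prof}
\big|u(t,x)-\phi_*\big(cT(x)-ct\big)\big|\le C/|x| .
\end{equation}

Set $s_\infty=cf_\infty+\kappa\log c$, and let $t$ be large. If $\big||x|-ct\big|\le\sqrt t$, then \eqref{Texp} reads
\[
cT(x)-ct=|x|-X(t,\hat x)+O(t^{-1/2}).
\]
The conclusions follow from \eqref{prof} and $S(t)=\{T\le t\}$. If $|x|\le ct-\sqrt t$, then $u(t,x)$ and $\phi_*(|x|-X(t,\hat x))$ both equal $1$. If $|x|\ge ct+\sqrt t$, they both vanish.

When $d=1$, the term $1/R$ is absent, so $\Omega(R)\le Ce^{-\gamma'R}$ for some $\gamma'>0$. Summing over consecutive intervals of length $\ell$, we see that the error in \eqref{Texp} is exponentially small. So is the error in \eqref{prof}, which completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lin}}\label{sec:lin}
Let $m$ and $v$ correspond to $\theta_*+\zeta$. Let $w$ be the weight in \eqref{rep} for $\theta_0=\theta_*$ and $\theta_1=\theta_*+\zeta$. We work on $[-t^+,t^+]$, where $t^+=\ell/c+1$. The weight for $\zeta=0$ is
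\[
w_0(t)=\Big(1-\frac{g(v_*(t))}{g(1)}\Big)\exp\int_t^{t^+}(1-m_*)g'(v_*)\,d\tau .
\]
It is Lipschitz, and $w_0(\theta_*(z))=w_*(z_1)$. By \eqref{rep},
\begin{equation}\label{err}
\Big|\T[\theta_*+\zeta]-\int\zeta\,d\pi\Big|\le C\delta^2+\int K(z)\int_{\theta_*(z)-\delta}^{\theta_*(z)+\delta}|w-w_0|\,dt\,dz .
\end{equation}

Since $K$ is bounded, $m_*$ is Lipschitz. The inequalities $m_*(t-\delta)\le m(t)\le m_*(t+\delta)$ and \eqref{diff} then give
\[
|m-m_*|+|v-v_*|+|v'-v_*'|\le C\delta .
\]
The difficulty is that $g'$ need not be continuous, and we deal with it by integrating by parts. Fix $t$ with $\underline m=m_*(t)>0$. On $[t,t^+]$, the function $v_*'=F(v_*,m_*)$ is Lipschitz and at least $g(1)\underline m$. Hence $b=(1-m_*)/v_*'$ satisfies $|b|+|b'|\le C/\underline m^2$. For $s\in[0,1)$, the function $v_s=v_*+s(v-v_*)$ is increasing and bi-Lipschitz on $[t,t^+]$, so the chain rule applies to $g(v_s)$. Therefore
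\begin{align*}
\int_t^{t^+}(1-m)g'(v_s)&=\int_t^{t^+}b\,v_*'\,g'(v_s)+O(\delta)
=\int_t^{t^+}b\,\big(g(v_s)\big)'+O(\delta/\underline m^2)\\
&=\int_t^{t^+}b\,\big(g(v_*)\big)'+O(\delta/\underline m^2).
\end{align*}
The last step integrates $b\,(g(v_s)-g(v_*))'$ by parts. The last integral equals $\int_t^{t^+}(1-m_*)g'(v_*)$. Averaging in $s$, and recalling that $w$ and $w_0$ are bounded, we get
\[
|w(t)-w_0(t)|\le C\min\{1,\delta/m_*(t)^2\}.
\]
Finally, $m_*(\theta_*(z))=h(z_1)$ is uniformly distributed on $[0,1]$ under $K(z)\,dz$. The last term in \eqref{err} is thus at most
\[
C\delta\int_0^1\min\Big\{1,\frac{\delta}{(y-C\delta)_+^2}\Big\}\,dy\le C\delta^{3/2}.\eqno\qed
\]

\section{Pulsating fronts: Proof of Theorem~\ref{thm:puls}}\label{sec:puls}

We now take $d=1$, $K=\frac12\one_{[-1,1]}$ and $g$ as in \eqref{geta}, with $\Gamma$ fixed. We set
\[
\beta=1-1/\Gamma\in(0,1],\qquad p=1-\beta/2\in[1/2,1).
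\]
Where $g(u)>g(1)$, saturated neighbors slow down the growth. A point that starts growing late meets more of them and is delayed further. As $\eta\to0$, this multiplies delays by $1/p>1$. We exploit this by looking for solutions of \eqref{eqT} of the form $T(x)=qx+\psi(kx)$, with $\psi$ periodic.

\subsection{The limit problem}
Let $\mathcal C$ be the space of real continuous $2\pi$-periodic functions. We denote by $\bar\psi$ the mean of $\psi\in\mathcal C$, and by $\widehat\psi_n$ its Fourier coefficients.

\begin{lemma}\label{lem:exp}
There are numbers $q_\eta\to\infty$ such that, as $\eta\to0$,
\begin{multline*}
p\,\T\big[z\mapsto-qz+\psi(-\omega qz)\big]=-\log\int_0^\infty e^{-\sigma-\psi(\omega\sigma-\omega q)}\,d\sigma\\
-\frac\beta2\bar\psi-\Big(1-\frac\beta4\Big)(q-q_\eta)+o(1).
\end{multline*}
For every $B>1$, this holds uniformly for $\psi\in\mathcal C$ with $\|\psi\|_\infty\le B$, $\omega\in[1/B,B]$ and $|q-q_\eta|\le B$.
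\end{lemma}

Taking $\psi=0$ and using Section~\ref{sec:planar}, we find
\begin{equation}\label{cstar}
1/c^*=q_\eta+o(1).
\end{equation}
For general $\psi$, the lemma leads to the equation $E^p=P_{\alpha,\omega}E$ for $E=e^{-\psi}$, where
\[
P_{\alpha,\omega}E(\xi)=\int_0^\infty e^{-\sigma}E(\xi-\alpha+\omega\sigma)\,d\sigma .
\]
We remove its translation invariance by working in $\mathcal C_0=\{E\in\mathcal C\,;\,\widehat E_1\in\R\}$.

\begin{lemma}\label{lem:hopf}
There are $\omega_0>0$, $\alpha_0\in\R$ and a positive nonconstant function $E_0\in\mathcal C_0$ such that the map
\[
\mathcal H(E,\alpha)=E^p-P_{\alpha,\omega_0}E
\]
vanishes at $(E_0,\alpha_0)$ and is a homeomorphism from a neighborhood of this point in $\mathcal C_0\times\R$ onto a neighborhood of $0$ in $\mathcal C$.
\end{lemma}

We prove these lemmas in Sections~\ref{sec:exp} and~\ref{sec:hopf}, after deriving the theorem from them.

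\begin{proof}[Proof of Theorem~\ref{thm:puls}]
Let $\mathcal B\subset\mathcal C$ be a closed ball centered at $0$. Take it so small that $\mathcal H^{-1}$ is defined on $\mathcal B$, and that $\log E$ and $\alpha$ are bounded on $\mathcal H^{-1}(\mathcal B)$. To each $(E,\alpha)\in\mathcal H^{-1}(\mathcal B)$ we associate
\[
\psi=-\log E,\qquad q=q_\eta-\frac{2\beta}{4-\beta}\bar\psi,\qquad k=\alpha+2\pi\Big\lfloor\frac{\omega_0q_\eta}{2\pi}\Big\rfloor,
\]
together with
\[
\Theta(\xi)=\T[z\mapsto-qz+\psi(\xi-kz)],\qquad
\mathcal R_\eta(E,\alpha)=e^{-p\Theta}-P_{\alpha,\omega_0}E .
\]
We have $k\equiv\alpha$ modulo $2\pi$, and $\omega:=k/q\to\omega_0$ uniformly as $\eta\to0$. Lemma~\ref{lem:exp}, applied to $\psi(\xi+\cdot)$, gives $e^{-p\Theta}=P_{\alpha,\omega}E+o(1)$. The operator $P_{\alpha,\omega}$ is norm continuous in $\omega$, so $\mathcal R_\eta\to0$ uniformly on $\mathcal H^{-1}(\mathcal B)$.

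For fixed $\eta$, the map $\mathcal R_\eta$ is continuous by Lemma~\ref{lem:T}(ii). To see that its range is relatively compact, let $T(x)=qx+\psi(kx)$. Then
\begin{equation}\label{Theta}
\T[T(x-\cdot)]=qx+\Theta(kx).
\end{equation}
The input $K*\one_{\{T\le t\}}(x)$ is $\frac12$-Lipschitz in $x$. By the first equality in \eqref{rep}, the functions $\Theta$ are uniformly Lipschitz. So are the functions $P_{\alpha,\omega_0}E$, and compactness follows.

For small $\eta$, Schauder's theorem provides a fixed point of $\mathcal R_\eta\circ\mathcal H^{-1}$ in $\mathcal B$. The corresponding pair satisfies $\mathcal H(E,\alpha)=\mathcal R_\eta(E,\alpha)$, which means that $\Theta=\psi$. By \eqref{Theta}, $T$ solves \eqref{eqT} on $\R$.

We now compare the speeds. Since $\mathcal R_\eta\to0$, we have $\psi\to\psi_0:=-\log E_0$. As $\psi_0$ is not constant, Jensen's inequality is strict:
\[
p\psi_0(\xi)=-\log\big(P_{\alpha_0,\omega_0}e^{-\psi_0}\big)(\xi)<\big(P_{\alpha_0,\omega_0}\psi_0\big)(\xi).
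\]
Taking means gives $p\bar\psi_0<\bar\psi_0$, so $\bar\psi_0>0$. By \eqref{cstar},
\[
q=\frac1{c^*}-\frac{2\beta}{4-\beta}\bar\psi_0+o(1).
\]
Thus $c:=1/q>c^*$ for small $\eta$.

Finally, let $U_0(t,x)=\min\{1,v_{T(x-\cdot)}(t)\}$. By \eqref{eqT}, we have $\{U_0(t,\cdot)=1\}=\{T\le t\}$, so $U_0$ solves \eqref{star} on $\R\times\R$. It is Lipschitz in $x$ by \eqref{diff}, and it is invariant under $(t,x)\mapsto(t+2\pi q/k,\,x+2\pi/k)$. It equals $1$ for $x\le ct-C$ and $0$ for $x\ge ct+C$. Set $U(t,x)=U_0(t,x-C-1)$ and $u(t,x)=U(t,|x|)$. For $t\ge0$, we have $u(t,\cdot)=1$ on $[-1,1]$. At any other point, the convolution with $K$ involves only one side of the origin. Hence $u$ solves \eqref{star}, and $u(0,\cdot)$ is admissible. By Proposition~\ref{prop:uniq}, it is the only solution with this datum.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exp}}\label{sec:exp}
Define
\[
Y(v)=\log v+\int_0^v\Big(\frac1{g(y)}-\frac1y\Big)dy,\qquad
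J=\int_0^\infty\Big(\frac1{1+\tau}-\frac1\Gamma\Big)_+\frac{d\tau}{2+\tau}.
\]
Let $q_\eta$ be the larger root of
\begin{equation}\label{qeta}
(1-\beta/4)q-\log(2q)=Y(1)-J-\log\eta .
\end{equation}
Since $g(y)\le y$, we have $Y(1)\ge0$, and so $q_\eta\to\infty$.

Let $\theta(z)=-qz+\psi(-\omega qz)$, $m=m_\theta$ and $v=v_\theta$. Denote by $\Sigma$ the logarithmic term in the statement, including its minus sign, so that $|\Sigma|\le B$. The substitution $z=1-\sigma/q$ gives $m(t)=n(t+q)/(2q)$, where
\[
n(s)=\big|\{\sigma\in[0,2q]\,;\ \sigma+\psi(\omega\sigma-\omega q)\le s\}\big| .
\]
We have $n(s)=0$ for $s<-B$ and $n(s)\le s_++B$ for all $s$. Also, $|n(s)-s_+|\le B$ for $s\le2q-B$. In particular, for small $\eta$, $m\le2/3$ on $(-\infty,q/4]$. While $0<v<1$, the equation for $v$ reads
\begin{equation}\label{Yeq}
\frac{d}{dt}Y(v)=1-\beta m+m\,b(v),\qquad b(v)=\Big(\frac{\eta}{g_0(v)}-\frac1\Gamma\Big)_+ .
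\end{equation}
Below, $A$ is a large number. The constants in $O(\cdot)$ depend only on $B$ and $\Gamma$, and $o(1)$ refers to $\eta\to0$ with $A$ fixed.

\smallskip\noindent\emph{Step 1: the onset of growth.}
The function $V(s)=2q\,v(s-q)/\eta$ solves
\[
V'=(1-m)\frac{g(v)}{v}V+n .
\]
For $s\le A$, it is bounded in terms of $A$ and $B$. On this range we thus have $v=o(\eta)$ and $g(v)=g_0(v)$, and the coefficient of $V$ tends to $1$ uniformly. By Fubini's theorem, $\int_\R e^{-s}n(s)\,ds=e^{-\Sigma}+o(1)$. Hence
\[
e^{-A}V(A)=\int_{-\infty}^Ae^{-s}n(s)\,ds+o(1)=e^{-\Sigma}+O(Ae^{-A})+o(1).
\]
At the time $t_1=A-q$, this gives
\begin{equation}\label{onset}
Y(v(t_1))-t_1=q+\log\frac\eta{2q}-\Sigma+O(Ae^{-A})+o(1).
\end{equation}
We also have $\int_{-\infty}^{t_1}m=o(1)$.

\smallskip\noindent\emph{Step 2: the last term in \eqref{Yeq}.}
Let $t_2=\min\{\T[\theta],q/4\}$. Let $J_-$ and $J_+$ be the integrals of $m\,b(v)$ over the parts of $[t_1,t_2]$ where $v\le1/2$ and $v>1/2$, respectively.

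On $[0,1/2]$, the function $g_0$ is increasing and $g_0(v)\ge v/2$. The integrand of $J_-$ is therefore nonzero only on an initial time interval, on which $g(v)=g_0(v)$. There we have $V'\ge V/6$ and $m\,b(v)\le2n/V$. Consequently,
\[
J_-\le C\int_A^\infty s\,e^{-A-(s-A)/6}\,ds=O(Ae^{-A}).
\]
In $J_+$ we use the variable $\tau=(1-v)/\eta$. The ratio $G=g_0(v)/\eta=v(v+\tau)$ is at least $(1+\tau)/4$, and
\begin{equation}\label{Jplus}
J_+=\int\frac{m\,(1/G-1/\Gamma)_+}{(1-m)G+m}\,d\tau .
\end{equation}
The integrand is at most $C(1+\tau)^{-2}$, so $J_+=O(1)$.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $j(t)=t-\beta\int_{-\infty}^tm$, so that $j'\ge1/3$ for $t\le q/4$. We have $\int_{-\infty}^tm=\frac12\int_{-1}^1(t-\theta)_+\,dz$, and $z\mapsto\psi(-\omega qz)$ has period $O(1/q)$. For bounded $t$, it follows that
\begin{equation}\label{jt}
j(t)=t-\frac\beta2\Big(t+\frac q2-\bar\psi\Big)+O(1/q).
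\end{equation}
We integrate \eqref{Yeq} over $[t_1,t_2]$ and use \eqref{onset} and \eqref{qeta}. This gives
\begin{multline}\label{final}
Y(v(t_2))-Y(1)=j(t_2)+\frac{\beta q}4+\Big(1-\frac\beta4\Big)(q-q_\eta)-\Sigma\\
+J_+-J+O(Ae^{-A})+o(1).
\end{multline}
The right-hand side is $j(t_2)-j(0)+O(1)$, and the left-hand side is nonpositive. Hence $t_2\le C$, which forces $t_2=\T[\theta]$. The left-hand side then vanishes, so $|\T[\theta]|\le C$.

Since $v'\ge\eta/4$ when $v\ge1/2$, the value $1-\eta\tau$ is reached at most $4\tau$ before $\T[\theta]$. For fixed $\tau$, we thus have $m\to1/2$ and $G\to1+\tau$ in \eqref{Jplus}, uniformly in the parameters. By dominated convergence, $J_+=J+o(1)$. We insert this and \eqref{jt} into \eqref{final}. Letting $\eta\to0$ and then $A\to\infty$ proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:hopf}}\label{sec:hopf}
We abbreviate $P=P_{\alpha,\omega}$. It multiplies the $n$-th Fourier coefficient by
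\[
\mu_n=\frac{e^{-in\alpha}}{1-in\omega}.
\]
The identity $\omega(PE)'=PE-E(\cdot-\alpha)$ shows that $P$ is compact on $\mathcal C$ and that $(E,\alpha,\omega)\mapsto PE$ is of class $C^1$.

Let $\omega_*=\sqrt{p^{-2}-1}$ and $\alpha_*=\arctan\omega_*$. At $(\alpha_*,\omega_*)$, we have $\mu_1=p$ and $|\mu_n|\ne p$ for $|n|\ne1$. We write $E=1+\eps y$ with $\widehat y_1=1$, and consider
\[
\mathcal E(y,\alpha,\omega,\eps)=py\int_0^1(1+s\eps y)^{p-1}ds-Py .
\]
This is a $C^1$ map near $(2\cos,\alpha_*,\omega_*,0)$, where it vanishes, and $\eps\mathcal E=E^p-PE$.

At that point, the derivative of $\mathcal E$ in $(y,\alpha,\omega)$ is an isomorphism. Indeed, $p-P$ is invertible on $\{y\in\mathcal C\,;\,\widehat y_1=0\}$ by the Fredholm alternative, and $(\alpha,\omega)\mapsto\mu_1\in\mathbb C$ is a local diffeomorphism. The implicit function theorem gives a $C^1$ curve of zeros $(y(\eps),\alpha(\eps),\omega(\eps),\eps)$.

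We claim that $\omega(\eps)$ is not constant near $\eps=0$. Along the curve, we have $y=2\cos+O(\eps)$ and, with $p_2=p(p-1)/2$,
\[
Py-py=p_2\,\eps y^2+\tfrac13p_2(p-2)\,\eps^2y^3+O(\eps^3).
\]
The modes $0$ and $2$ give
\[
\widehat y_0=-p\eps+O(\eps^2),\qquad \widehat y_2=\frac{p_2\,\eps}{\mu_2^*-p}+O(\eps^2),
\]
where $\mu_2^*$ is the value of $\mu_2$ at $(\alpha_*,\omega_*)$. The first Fourier coefficient of $y^2$ is $2\widehat y_0+2\widehat y_2+O(\eps^2)$, and that of $y^3$ is $3+O(\eps)$. The mode $1$ therefore gives
\[
\mu_1-p=\frac{p(1-p)}2\Big[2+p-\frac{p(1-p)}{p-\mu_2^*}\Big]\eps^2+O(\eps^3).
\]
Now $|\mu_2^*|=p/\sqrt{4-3p^2}\le p/(2-p)$, so $|p-\mu_2^*|\ge p(1-p)/(2-p)$. The real part of the bracket is thus at least $2p$. It follows that $|\mu_1|>p$, that is $\omega(\eps)<\omega_*$, for small $\eps\ne0$. This proves the claim.

Choose a small $\eps_0>0$ with $\omega'(\eps_0)\ne0$, and set
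\[
E_0=1+\eps_0y(\eps_0),\qquad\alpha_0=\alpha(\eps_0),\qquad\omega_0=\omega(\eps_0).
\]
At the corresponding point of the curve, the full derivative of $\mathcal E$ is onto. Its kernel is spanned by the tangent to the curve, which has a nonzero $\omega$-component. Hence the derivative in $(y,\alpha,\eps)$ alone is an isomorphism. Since $(y,\eps)$ are coordinates on $\mathcal C_0$ near $E_0$, and $\mathcal H=\eps\mathcal E$ when $\omega=\omega_0$, the inverse function theorem completes the proof.\qed

\section{Conclusion and perspectives}\label{sec:concl}

Under the assumptions of \cite{BM}, compactly supported solutions of \eqref{star} converge to the minimal wave, with a logarithmic lag caused by curvature and a shift that depends on the direction. The condition $g\le g(1)$ is more than a requirement of the method: an arbitrarily small relative excess of $\max g$ over $g(1)$ can make the colony outrun the minimal wave.

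Several questions remain. We do not claim that the exponent $1/2$ in Theorem~\ref{thm:front} is optimal, and we have not computed the logarithmic term for kernels without symmetry. Theorem~\ref{thm:puls} concerns one kernel on the line and particular initial data. It does not address the stability of the pulsating fronts or the case $d\ge2$. For the logistic rate $u(1-u/M)$ with that kernel, \eqref{BMthm} holds when $M\ge2$ and fails when $M$ is close to $1$. We do not know where the transition takes place.

\end{document}
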